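\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\clog}{\omega^{\mathrm{log}}}
\DeclareMathOperator{\Spec}{Spec}
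\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of the formula for the jumps]{A short proof of the formula for Edixhoven's jumps of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Halle and Nicaise expressed the jumps of the Jacobian of a curve over a discretely valued field in terms of the special fiber $F$ of a normal crossings model. We prove their formula by applying Kummer theory and Riemann--Roch for curves to the divisors $\fl{tF}$. The proof uses neither logarithmic geometry nor a vanishing theorem. Their results on the stabilization index and their logarithmic interpretation of the jumps follow from the same computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a henselian discretely valued field with algebraically closed residue field. The N\'eron model of an abelian $K$-variety of dimension $g$ usually changes when $K$ is replaced by a finite extension. For tame extensions, Edixhoven \cite{Ed} recorded this change in a filtration on the special fiber. The filtration has $g$ jumps, counted with multiplicities. They are defined as limits, so that it is not even clear that they are rational.

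For the Jacobian of a curve $C$ with a divisor of degree one, Halle \cite{Ha} proved that the jumps are rational and depend only on the combinatorics of a normal crossings model; see also \cite[Ch.~6]{HN}. His method is to resolve the tame base changes of the model explicitly and to study the Galois action on their cohomology. Eriksson, Halle and Nicaise then found a closed formula \cite[5.4.1]{EHN}. To prove it, they first identify the jumps with the elementary divisors of a lattice of differential forms on a saturated log scheme. They then compare this lattice with two others, by means of a filtration on the cokernel of the saturation map, a local computation of its graded pieces, and a vanishing theorem. More recently, Kaya, Maex and Waeterschoot \cite{KMW} obtained a short proof of rationality from the theory of weight functions. They point out that their method does not seem to give the formula, nor the exact common denominator of the jumps \cite[1.9]{KMW}.

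The purpose of this paper is to give a direct proof of the formula (Theorem \ref{thm-formula}), under the same hypotheses as in \cite{EHN}. Let $\cC$ be a strict normal crossings model of $C$, with special fiber $F$, and consider the modules
$$M_t=H^1(\cC,\cO_{\cC}(\fl{tF})),\qquad t\in\R.$$
After a tame extension of degree $n$, the Lie algebra of the N\'eron model is the direct sum of $M_0,M_{1/n},\ldots,M_{(n-1)/n}$. This has two consequences. First, the jumps can be read off from the places where $M_t$ changes (Proposition \ref{prop-basis}). Second, every $M_t$ is torsion free, so that the maps between these modules are injective. The size of each step is therefore an Euler characteristic on a reduced subcurve of $F$, and Riemann--Roch gives the formula. The whole argument is contained in Sections \ref{sec-tame} and \ref{subsec-formula}. Apart from Raynaud's description of the N\'eron model, it requires only basic facts about arithmetic surfaces.

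The rest of the paper recovers the other main results of \cite{EHN}. Adding the multiplicities of $j$ and $1-j$ shows that the least common denominator of the jumps is the stabilization index of $C$ (Corollary \ref{cor-stab}). Dualizing the modules $M_t$ gives the logarithmic interpretation, for all log regular models and all saturating extensions, wild ones included (Theorems \ref{thm-sat} and \ref{thm-log}).

Several of the tools are borrowed. The eigensheaf decomposition of a cyclic cover is due to Esnault and Viehweg \cite[\S3]{EV}, and over the complex numbers, computations of this kind for degenerations go back to Steenbrink \cite{St}. The trace argument in Lemma \ref{lemm-rational} is the usual proof that quotient singularities are rational (cf.~\cite[5.13]{KM}). Jumping numbers of multiplier ideals on surfaces are studied through similar restriction sequences \cite{Tu}. The divisors $\fl{tF}$ occur in the graded pieces computed in \cite[\S5.3]{EHN}. Finally, the idea of diagonalizing the base change maps in a single basis is found in \cite{KMW}; the basis in Proposition \ref{prop-basis} is dual to an orthogonal basis in their sense.

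\subsection*{Notation}
We write $R$ for the valuation ring of $K$, $\pi$ for a uniformizer, $k$ for the residue field and $p\geq 1$ for its characteristic exponent. Finite extensions of $K$ are taken inside a separable closure $K^s$, with valuation ring $R^s$ and valuation $v$ normalized by $v(\pi)=1$. For $K\subset K'\subset K^s$ and $s\in\R$ we put $K'_{\geq s}=\{c\in K' : v(c)\geq s\}$, and we define $K'_{>s}$ likewise.

The letter $n$ always stands for a positive integer prime to $p$. The finite tame extensions of $K$ are the fields $K_n=K(\pi_n)$ with $\pi_n^n=\pi$. The valuation ring of $K_n$ is $R_n=R[\pi_n]$, and its Galois group is $\mu_n\subset R^\times$.

We fix a smooth, proper, geometrically connected $K$-curve $C$ of genus $g>0$ that carries a divisor of degree one. We set $C_n=C\times_K K_n$, and we denote by $\cJ_n$ the N\'eron model of $\Jac(C_n)$ over $R_n$. The divisor $\fl{D}$ is obtained by rounding down the coefficients of $D$.

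\section{Reminders on jumps and models of curves}

\subsection{Edixhoven's jumps}

\sss \label{sss-jumps} The N\'eron mapping property gives an inclusion of $R_n$-lattices $\Lie(\cJ_1)\otimes_R R_n\subset\Lie(\cJ_n)$. Write the quotient as
$$\bigoplus_{\ell=1}^g R_n/(\pi_n^{c_\ell(n)}),\qquad c_1(n)\leq\cdots\leq c_g(n).$$
The \emph{jumps} of $\Jac(C)$ are the limits of the numbers $c_\ell(n)/n$, for $\ell=1,\ldots,g$, as $K_n$ runs through a cofinal tower of tame extensions. The \emph{multiplicity} of a real number $j$ is the number of indices $\ell$ for which this limit is $j$. This is the description used in \cite[\S2.2]{EHN}; it agrees with Edixhoven's original definition by \cite[6.1.3.7]{HN}.

\subsection{Models and their cohomology}

\sss A \emph{model} of $C$ is a proper flat $R$-scheme with generic fiber $C$. It is an \emph{$sncd$-model} if it is regular and its special fiber has strict normal crossings. Every normal model is dominated by an $sncd$-model \cite[8.3.51 and 9.2.26]{Liu}. The greatest common divisor of the multiplicities in the special fiber of a regular model divides the degree of every closed point of $C$, and hence equals one.

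We will use two facts about a regular integral Noetherian scheme $X$ of dimension two. A rational map from $X$ to a proper $X$-scheme becomes a morphism after finitely many blow-ups of closed points \cite[26.1]{Li}, and such blow-ups do not change the cohomology of the structure sheaf.

\sss \label{sss-raynaud} Let $\cY$ be a regular $R_n$-model of $C_n$. Since the multiplicities in its special fiber are coprime, Raynaud's theorem \cite[9.5/4]{BLR} identifies $\mathrm{Pic}^0_{\cY/R_n}$ with the identity component of $\cJ_n$. Taking Lie algebras \cite[8.4/1]{BLR}, we get
$$\Lie(\cJ_n)=H^1(\cY,\cO_{\cY}),$$
compatibly with the identification $\Lie(\Jac(C_n))=H^1(C,\cO_C)\otimes_K K_n$.

\section{Tame base change}\label{sec-tame}

\subsection{The normalized base change of a model}

\sss For a normal model $\cX$ of $C$, let $\nu:\cX_n\to\cX$ be the normalization of $\cX$ in the function field $K_n(C)$ of $C_n$. The morphism $\nu$ is finite, and $\cX_n$ is a normal $R_n$-model of $C_n$.

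\begin{lemma}\label{lemm-kummer}
Inside $K_n(C)=\bigoplus_{a=0}^{n-1}\pi_n^aK(C)$, we have
$$\nu_*\cO_{\cX_n}=\bigoplus_{a=0}^{n-1}\pi_n^a\,\cO_{\cX}(\fl{(a/n)\cX_k}).$$
\end{lemma}
\begin{proof}
As $n$ is invertible in $R$, the sheaf $\nu_*\cO_{\cX_n}$ is the sum of its $\mu_n$-eigensheaves. An eigenvector $\pi_n^af$, with $f\in K(C)^\times$, is integral over an open subset of $\cX$ if and only if its $n$-th power $\pi^af^n$ is regular there. This means that $\dv(f)+(a/n)\cX_k\geq 0$ on that subset.
\end{proof}

\begin{lemma}\label{lemm-rational}
If $\cC$ is an $sncd$-model of $C$, then $\Lie(\cJ_n)=H^1(\cC_n,\cO_{\cC_n})$.
\end{lemma}
\begin{proof}
Choose a morphism of models $\rho:\cY\to\cC_n$ with $\cY$ regular. By \eqref{sss-raynaud} and the Leray spectral sequence, it suffices to show that $R^1\rho_*\cO_{\cY}=0$. So let $A$ be the local ring of $\cC$ at a closed point, and put $W=\cY\times_{\cC}\Spec A$. We must prove that $H^1(W,\cO_W)=0$.

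Write $\pi=ux^by^c$, where $u$ is a unit and $x,y$ are regular parameters of $A$. The ring
$$A[U,X,Y]/(U^n-u,\ X^n-x,\ Y^n-y)$$
is finite and flat over $A$. It is regular, because its quotient by $(X,Y)$ is a product of fields. Let $\Spec B$ be a connected component of its spectrum. The fraction field of $B$ is a Kummer extension of $K(C)$ of degree dividing $n^3$, and we embed $K_n(C)$ in it by $\pi_n\mapsto UX^bY^c$. Blowing up closed points, we find a scheme $W'\to\Spec B$ with $H^1(W',\cO_{W'})=0$ on which this embedding defines a proper morphism $\phi:W'\to W$.

Since $W$ is normal and the degree of $\phi$ is prime to $p$, the trace divided by the degree splits the inclusion $\cO_W\to\phi_*\cO_{W'}$. Hence $H^1(W,\cO_W)$ is a direct summand of $H^1(W,\phi_*\cO_{W'})$, which injects into $H^1(W',\cO_{W'})=0$.
\end{proof}

\subsection{A chain of lattices}

\sss Let $\cC$ be an $sncd$-model of $C$, and set
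$$F=\cC_k,\qquad M_t=H^1(\cC,\cO_{\cC}(\fl{tF}))\quad(t\in\R).$$
Each $M_t$ is a finitely generated $R$-module with $M_t\otimes_RK=H^1(C,\cO_C)$. Lemmas \ref{lemm-kummer} and \ref{lemm-rational} give
\begin{equation}\label{eq-lie}
\Lie(\cJ_n)=\bigoplus_{a=0}^{n-1}\pi_n^aM_{a/n}.
\end{equation}
We also note that if $K'/K$ is an extension of degree $d$ with uniformizer $\varpi$, then
\begin{equation}\label{eq-val}
K'_{\geq s}=\bigoplus_{a=0}^{d-1}\varpi^aK_{\geq s-a/d}\qquad(s\in\R),
\end{equation}
because the non-zero terms of a sum $\sum_a c_a\varpi^a$ with $c_a\in K$ have distinct valuations.

\begin{prop}\label{prop-basis}
The modules $M_t$ are lattices in $H^1(C,\cO_C)$. There are a basis $e_1,\ldots,e_g$ of this space and rational numbers $0\leq j_1\leq\cdots\leq j_g<1$ such that, for all $t$ and $n$,
$$M_t=\bigoplus_{\ell=1}^gK_{\geq -t-j_\ell}\,e_\ell,\qquad
\Lie(\cJ_n)=\bigoplus_{\ell=1}^g\pi_n^{-\fl{nj_\ell}}R_n\,e_\ell.$$
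The numbers $j_1,\ldots,j_g$ are the jumps of $\Jac(C)$.
\end{prop}
\begin{proof}
The function $t\mapsto\fl{tF}$ is a right continuous step function with rational break points. Thus for $t\in[0,1)$ we have $\fl{tF}=\fl{(a/n)F}$ for some $n$ and some $0\leq a<n$, and $M_t$ is torsion free by \eqref{eq-lie}. Multiplication by $\pi$ identifies $\cO_{\cC}(\fl{(t+1)F})$ with $\cO_{\cC}(\fl{tF})$. So the $M_t$ form an increasing chain of lattices with $M_{t+1}=\pi^{-1}M_t$.

For $t\in[0,1]$, the quotients $M_t/M_0$ form a flag in the $k$-vector space $\pi^{-1}M_0/M_0$. Choose a basis adapted to this flag, and lift it to a basis $\pi^{-1}e_1,\ldots,\pi^{-1}e_g$ of $\pi^{-1}M_0$. Let $1-j_\ell$ be the smallest $t$ such that $\pi^{-1}e_\ell\in M_t$, and order the basis so that the $j_\ell$ are non-decreasing. The formula for $M_t$ then holds for $t\in[0,1]$, and hence for all $t$. Substituting it in \eqref{eq-lie} and using \eqref{eq-val}, we find $\Lie(\cJ_n)=\bigoplus_\ell(K_n)_{\geq-j_\ell}\,e_\ell$, which is the second formula. Therefore $c_\ell(n)=\fl{nj_\ell}$, and $c_\ell(n)/n$ tends to $j_\ell$.
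\end{proof}

\section{The formula for the jumps}

\subsection{Computation of the multiplicities}\label{subsec-formula}

\sss Let $\cC$ be any $sncd$-model of $C$, with special fiber $F=\sum_{i=1}^rN_iE_i$, and let $g(E_i)$ be the genus of $E_i$. For a real number $j$, put
$$I_j=\{i : jN_i\in\Z\},\qquad D_j=\sum_{i\in I_j}E_i,$$
and let $\sigma_j$ be the number of singular points of $F_{\red}$ that lie on $D_j$. The following statement is \cite[5.4.1]{EHN}, where our $j$ is written as $j/m$.

\begin{theorem}\label{thm-formula}
The jumps of $\Jac(C)$ belong to $\{0,1/m,\ldots,(m-1)/m\}$, where $m$ is the least common multiple of the $N_i$. The multiplicity of $j\in[0,1)$ as a jump is
$$\mu(j)=(D_j\cdot\fl{jF})+\sum_{i\in I_j}g(E_i)-|I_j|+\sigma_j+\delta_{j,0},$$
with $\delta_{j,0}=1$ for $j=0$ and $\delta_{j,0}=0$ otherwise.
\end{theorem}
\begin{proof}
Write $D=D_j$, and let $\cL$ be the restriction of $\cO_{\cC}(\fl{-jF})$ to $D$. For small $\varepsilon>0$ we have $\fl{(-j-\varepsilon)F}=\fl{-jF}-D$, so that there is an exact sequence
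$$0\to\cO_{\cC}(\fl{(-j-\varepsilon)F})\to\cO_{\cC}(\fl{-jF})\to\cL\to0.$$
Global sections of $\cO_{\cC}(\fl{tF})$ are constant on $C$, and they form the module $K_{\geq-t}$. The fibers of $\cC$ are curves, so there is no $H^2$. The cohomology sequence thus reads
$$0\to K_{>j}\to K_{\geq j}\to H^0(D,\cL)\to M_{-j-\varepsilon}\to M_{-j}\to H^1(D,\cL)\to0.$$
By Proposition \ref{prop-basis}, the map $M_{-j-\varepsilon}\to M_{-j}$ is injective, and its cokernel $\bigoplus_\ell K_{\geq j-j_\ell}/K_{>j-j_\ell}$ has length $\mu(j)$. Hence $h^0(D,\cL)=\delta_{j,0}$ and $h^1(D,\cL)=\mu(j)$, so that
$$\mu(j)=\delta_{j,0}-\chi(D,\cL).$$
If $mj\notin\Z$, then $D=0$ and $\mu(j)=0$.

It remains to apply Riemann--Roch. Put $D'=F_{\red}-D$. The curve $D$ has $\sigma_j-(D\cdot D')$ nodes, and $\fl{-jF}=-\fl{jF}-D'$. Therefore
\begin{align*}
\chi(D,\cO_D)&=|I_j|-\sum_{i\in I_j}g(E_i)-\sigma_j+(D\cdot D'),\\
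\deg\cL&=-(D\cdot\fl{jF})-(D\cdot D').
\end{align*}
The sum of these two numbers is $\chi(D,\cL)$, and the formula follows.
\end{proof}

\subsection{The stabilization index}

\sss Let $d_i$ be the number of points in which $E_i$ meets the other components of $F$. The component $E_i$ is \emph{principal} if $g(E_i)>0$ or $d_i\geq3$. The \emph{stabilization index} $e(C)$ is the least common multiple of the $N_i$ over the principal components of the minimal $sncd$-model. The next result is \cite[4.4.5 and 5.5.7]{EHN}; it first appeared in \cite{HN}. The computation along a chain at the end of the proof is the standard one, also used in \cite[\S4.4]{EHN}.

\begin{cor}\label{cor-stab}
The least common denominator of the jumps of $\Jac(C)$ is $e(C)$.
\end{cor}
\begin{proof}
Take $\cC$ minimal, and let $0<j<1$. We have $I_{1-j}=I_j$ and $\fl{jF}+\fl{(1-j)F}=F-D'$, with $D'=F_{\red}-D_j$. Moreover, $2\sigma_j-(D_j\cdot D')=\sum_{i\in I_j}d_i$. So Theorem \ref{thm-formula} gives
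\begin{equation}\label{eq-sym}
\mu(j)+\mu(1-j)=\sum_{i\in I_j}(2g(E_i)-2+d_i).
\end{equation}
Only principal components contribute positive terms. Hence $e(C)j\in\Z$ for every jump $j$.

Conversely, let $N>1$ be maximal for divisibility among the multiplicities of principal components. It suffices to show that \eqref{eq-sym} is positive for $j=1/N$. As $F$ is connected and the $N_i$ are coprime, all $d_i$ are positive. Thus the sum has a positive term, and a negative term can only come from a rational curve with $d_i=1$ and $N\mid N_i$.

Suppose that such a curve exists. Renumber the components so that it is the first member of a chain $E_1,\ldots,E_s$, with $s\geq2$, in which $E_2,\ldots,E_{s-1}$ are rational curves with $d_i=2$ and $E_s$ is not such a curve. For $i<s$, minimality and Castelnuovo's criterion give $E_i^2\leq-2$, and $(E_i\cdot F)=0$ gives $N_{i+1}=-E_i^2N_i-N_{i-1}$, where $N_0=0$. So $N_1<\cdots<N_s$, and all these numbers are multiples of $N$. If $d_s=1$, then $(E_s\cdot F)=0$ would force $N_s\mid N_{s-1}$. Hence $E_s$ is principal, which contradicts the choice of $N$.
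\end{proof}

\subsection{Examples}

\sss For an elliptic curve of type $II$, the minimal $sncd$-model has a rational component $E$ of multiplicity $6$ with $E^2=-1$, meeting components of multiplicities $1$, $2$ and $3$. Here $D_{1/6}=\fl{F/6}=E$, so that $\mu(1/6)=-1-1+3=1$. For type $II^*$, the component of multiplicity $6$ has $E^2=-2$ and neighbours of multiplicities $5$, $4$ and $3$. Then $(E\cdot\fl{5F/6})=-10+4+3+2=-1$, and $\mu(5/6)=1$. Both values agree with \cite[5.4.5]{Ed}.

\section{The logarithmic interpretation}

\subsection{The saturated lattice}

\sss For a regular model $\cC$ and a divisor $D$ on it, Grothendieck duality \cite[\S6.4]{Liu} states that
\begin{equation}\label{eq-dual}
H^0(\cC,\omega_{\cC/R}(-D))=\Hom_R(H^1(\cC,\cO_{\cC}(D)),R).
\end{equation}
In particular, the \emph{canonical lattice} $\Omega_{\can}(C)=H^0(\cC,\omega_{\cC/R})$ is dual to $\Lie(\cJ_1)$, and similarly over every finite extension of $K$. The \emph{saturated lattice} of \cite{EHN} is
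$$\Omega_{\sat}(C)=\bigcap_n\Omega_{\can}(C_n)\otimes_{R_n}R^s\ \subset\ H^0(C,\omega_{C/K})\otimes_KK^s.$$
Given an $sncd$-model, we denote by $\eta_1,\ldots,\eta_g$ the basis of $H^0(C,\omega_{C/K})$ dual to the basis in Proposition \ref{prop-basis}.

\begin{theorem}[{\cite[4.4.1]{EHN}}]\label{thm-sat}
We have
$$\Omega_{\sat}(C)=\bigoplus_{\ell=1}^gK^s_{\geq j_\ell}\,\eta_\ell\ \subset\ \bigoplus_{\ell=1}^gR^s\eta_\ell=\Omega_{\can}(C)\otimes_RR^s.$$
Thus $\Omega_{\sat}(C)$ is a lattice, and the elementary divisors of this inclusion, measured by $v$, are the jumps of $\Jac(C)$.
\end{theorem}
\begin{proof}
Dualizing Proposition \ref{prop-basis} gives $\Omega_{\can}(C_n)=\bigoplus_\ell\pi_n^{\fl{nj_\ell}}R_n\eta_\ell$. The supremum of the numbers $\fl{nj_\ell}/n$ is $j_\ell$, which lies in the value group $\Q$ of $K^s$.
\end{proof}

The companion statement in \cite[4.4.1]{EHN} concerns Chai's elementary divisors. These are defined by the inclusion of Lie algebras of N\'eron models for an extension $K'$ over which $\Jac(C)$ is semi-stable. By \eqref{eq-dual}, they are also the elementary divisors of the dual inclusion $\Omega_{\can}(C\times_KK')\otimes R^s\subset\Omega_{\can}(C)\otimes R^s$, as asserted there.

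\subsection{Log regular models}

\sss \label{sss-log} Put $S=\Spec R$. A superscript $+$ denotes the \'etale log structure defined by the special fiber. Let $\cX$ be a model of $C$ such that $\cX^+$ is log regular, and write $G=\cX_k$. The sheaf $\clog_{\cX/R}$ is the reflexive extension of $\det\Omega^1_{\cX^+/S^+}$ from the regular locus of $\cX$. We will use the following standard results.
\begin{enumerate}
\item A log regular scheme is normal, and its log structure is trivial on a dense open subset. An $fs$ log scheme that is log \'etale over it is again log regular \cite[4.1 and 8.2]{Ka}.
\item There is a morphism $f:\cC\to\cX$ from an $sncd$-model such that $R^1f_*\cO_{\cC}=0$ and every contracted curve is rational and meets the other components of $F=\cC_k$ in exactly two points. One takes the toric (Hirzebruch--Jung) resolution \cite[10.4 and 11.3]{Ka}, \cite[\S5]{Ni}, and then blows up the self-intersection points of the components.
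\item Since $R^1f_*\cO_{\cC}=0$, a line bundle on $\cC$ of degree zero on all contracted curves is the pullback of a line bundle on $\cX$ \cite[12.1]{Li}.
\item On an $sncd$-model, $\clog_{\cC/R}=\omega_{\cC/R}(F_{\red}-F)$; take determinants in \cite[5.3.4]{KS}.
\end{enumerate}
We fix $f$ as in (2), and use the model $\cC$ to define $M_t$ and $\eta_\ell$.

\begin{lemma}\label{lemm-forms}
The sheaf $\clog_{\cX/R}$ is invertible, and for every $t\in\Q$,
$$H^0(\cX,\clog_{\cX/R}\otimes\cO_{\cX}(\fl{tG}))=\bigoplus_{\ell=1}^gK_{\geq j_\ell-t}\,\eta_\ell.$$
\end{lemma}
\begin{proof}
By (2), (4) and adjunction, $\clog_{\cC/R}$ has degree zero on the contracted curves. By (3), it is the pullback of a line bundle on $\cX$. This line bundle agrees with $\clog_{\cX/R}$ outside finitely many closed points, hence everywhere.

A non-zero form $\eta$, viewed as a rational section of $\clog_{\cX/R}$, lies in the left hand side if and only if the $\Q$-Cartier divisor $\dv(\eta)+tG$ is effective. This can be tested after pulling back to $\cC$. For small $\varepsilon>0$ we have
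$$F_{\red}-F+\fl{tF}=-\fl{(1-t-\varepsilon)F},$$
so by (4) and \eqref{eq-dual} the left hand side is the dual of $M_{1-t-\varepsilon}$. Now apply Proposition \ref{prop-basis}, noting that $\fl{1-t-\varepsilon+j_\ell}=\lceil j_\ell-t\rceil$.
\end{proof}

\sss Let $K'/K$ be any finite extension in $K^s$, with degree $d$, valuation ring $R'$ and uniformizer $\varpi$. Put $S'=\Spec R'$, form the fiber product $\cD^+=\cX^+\times^{fs}_{S^+}(S')^+$ of $fs$ log schemes, and let $h:\cD\to\cX$ be the projection of the underlying schemes. Lemma \ref{lemm-kummer} remains true for wild extensions if the normalization is replaced by $\cD$.

\begin{lemma}\label{lemm-fs}
We have $h_*\cO_{\cD}=\bigoplus_{a=0}^{d-1}\varpi^a\,\cO_{\cX}(\fl{(a/d)G})$.
\end{lemma}
\begin{proof}
We work over the strict henselization $A$ of $\cX$ at a closed point. Put $\cM=A\cap A[1/\pi]^\times$. Choose an $fs$ chart $P\to\cM$ with $P/P^\times=\cM/A^\times$ and an element $e\in P$ that maps to $\pi$; one can take $P=(\cM/A^\times)\times\Z$. For $t\in[0,1)$, set
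$$P_t=\{q\in P^{\mathrm{gp}} : \dv(q)+tG\geq0\text{ on }\Spec A\},\qquad T_t=A\otimes_{\Z[P]}\Z[P_t].$$
These depend only on $\fl{tG}$, and $P_0=P$ because $A$ is normal.

Write $\pi=w\varpi^d$. Let $Q$ be the monoid obtained from $P$ by adjoining a symbol $\varpi$ and an invertible symbol $w$, subject to $w\varpi^d=e$; if $w=1$, we omit that symbol. By the construction of $fs$ fiber products, the ring of $\cD\times_{\cX}\Spec A$ is
$$B=(A\otimes_RR')\otimes_{\Z[Q]}\Z[Q^{\sat}].$$
Every element of $Q^{\mathrm{gp}}$ is uniquely of the form $\varpi^aw^zq$ with $0\leq a<d$, $z\in\Z$ and $q\in P^{\mathrm{gp}}$. Taking $d$-th powers, we see that it lies in $Q^{\sat}$ if and only if $e^aq^d\in P$, that is, $q\in P_{a/d}$. We obtain an $A$-linear map
$$\psi:\bigoplus_{a=0}^{d-1}T_{a/d}\to B$$
that sends $q\in P_{a/d}$ to $\varpi^aq$.

Suppose first that $K'=K_n$ and $\varpi=\pi_n$. Then $A\otimes_RR'=A\otimes_{\Z[P]}\Z[Q]$, so that $\psi$ is bijective. Moreover, $\cD^+$ is log \'etale over $\cX^+$, so $\cD=\cX_n$ by \eqref{sss-log}(1). Lemma \ref{lemm-kummer} now shows that the natural map
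\begin{equation}\label{eq-T}
T_t\to\cO_{\cX}(\fl{tG})\otimes A
\end{equation}
is bijective for $t=a/n$. Varying $a$ and $n$, we find that it is bijective for every $t\in[0,1)$.

Now let $K'$ be arbitrary. The image of $\psi$ contains that of $A\otimes_RR'=\bigoplus_a\varpi^aA$, and it generates $B$ as a module over this ring. It is also stable under multiplication by $\varpi$. Indeed, if $q\in P_{a/d}$, then either $a+1<d$ and $q\in P_{(a+1)/d}$, or $a+1=d$ and $\varpi^dq=w^{-1}eq\in Q$. Thus $\psi$ is surjective. It is injective, because it becomes bijective after inverting $\pi$ and its source is torsion free by \eqref{eq-T}. Together with \eqref{eq-T}, this proves the lemma.
\end{proof}

\begin{theorem}[{\cite[\S4.3]{EHN}}]\label{thm-log}
If $\cD^+$ is saturated over $(S')^+$, then
$$\Omega_{\sat}(C)=H^0(\cD,h^*\clog_{\cX/R})\otimes_{R'}R^s.$$
\end{theorem}
\begin{proof}
For any $K'$, the projection formula, Lemmas \ref{lemm-forms} and \ref{lemm-fs}, and \eqref{eq-val} give
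$$H^0(\cD,h^*\clog_{\cX/R})=\bigoplus_{\ell=1}^g\bigoplus_{a=0}^{d-1}\varpi^aK_{\geq j_\ell-a/d}\,\eta_\ell=\bigoplus_{\ell=1}^gK'_{\geq j_\ell}\,\eta_\ell.$$
By Theorem \ref{thm-sat}, we only have to check that $dj_\ell\in\Z$ for all $\ell$.

Above the generic point of a component of $G$ of multiplicity $N$, the morphism $\cD^+\to(S')^+$ induces multiplication by $N/\gcd(N,d)$ on the characteristic monoid $\N$. Such a map is saturated only if it is the identity, so $N$ divides $d$. It follows that $\fl{tG}=\fl{j_\ell G}$ for $t=\fl{dj_\ell}/d$. Lemma \ref{lemm-forms} then gives $K_{\geq j_\ell-t}=K_{\geq0}$. Since $t\leq j_\ell$, this forces $j_\ell=t$.
\end{proof}

\begin{thebibliography}{KMW}

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud. \emph{N\'eron models.} Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[Ed]{Ed} B.~Edixhoven. N\'eron models and tame ramification. \emph{Compositio Math.} 81 (1992), 291--306.

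\bibitem[EHN]{EHN} D.~Eriksson, L.~H.~Halle and J.~Nicaise. A logarithmic interpretation of Edixhoven's jumps for Jacobians. \emph{Adv. Math.} 279 (2015), 532--574. arXiv:1403.5538.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg. \emph{Lectures on vanishing theorems.} DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Ha]{Ha} L.~H.~Halle. Galois actions on N\'eron models of Jacobians. \emph{Ann. Inst. Fourier} 60 (2010), 853--903.

\bibitem[HN]{HN} L.~H.~Halle and J.~Nicaise. \emph{N\'eron models and base change.} Lecture Notes in Math. 2156, Springer, 2016.

\bibitem[Ka]{Ka} K.~Kato. Toric singularities. \emph{Amer. J. Math.} 116 (1994), 1073--1099.

\bibitem[KS]{KS} K.~Kato and T.~Saito. On the conductor formula of Bloch. \emph{Publ. Math. IH\'ES} 100 (2004), 5--151.

\bibitem[KMW]{KMW} E.~Kaya, M.~Maex and A.~Waeterschoot. Jumps of Jacobians via orthogonal canonical forms. arXiv:2308.10241.

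\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties.} Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Li]{Li} J.~Lipman. Rational singularities, with applications to algebraic surfaces and unique factorization. \emph{Publ. Math. IH\'ES} 36 (1969), 195--279.

\bibitem[Liu]{Liu} Q.~Liu. \emph{Algebraic geometry and arithmetic curves.} Oxford Grad. Texts in Math. 6, Oxford University Press, 2002.

\bibitem[Ni]{Ni} W.~Nizio\l. Toric singularities: log-blow-ups and global resolutions. \emph{J. Algebraic Geom.} 15 (2006), 1--29.

\bibitem[St]{St} J.~H.~M.~Steenbrink. Mixed Hodge structure on the vanishing cohomology. In: \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[Tu]{Tu} K.~Tucker. Jumping numbers on algebraic surfaces with rational singularities. \emph{Trans. Amer. Math. Soc.} 362 (2010), 3223--3241.

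\end{thebibliography}
\end{document}
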